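# Smiles and Frowns under Correlated Lognormal Volatility

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the shape of the implied volatility curve in the Merton–Garman model with lognormal variance and negative correlation. When the volatility has no drift, which is the lognormal SABR model, we prove that the curve falls strictly to a single minimum and then rises strictly. This holds over all strikes, at every maturity and for all values of the other parameters. We also show that any positive drift, however small, produces frowns at every maturity for a suitable correlation and initial variance. The first proof reduces the path integral to a one-parameter mixture of normal inverse Gaussian laws and bounds the third logarithmic derivative of that mixture.

## 1 Introduction

Option prices are quoted through implied volatility, so a model is judged first by the curves it can draw. If a shape is impossible for all parameter values, observing that shape rejects the model without any calibration.

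Baaquie, Kwek and Srikant [1] examined this question for the Merton–Garman process

$$dS=\sqrt V\,S\,dz_1,\qquad dV=(\lambda+\mu V)\,dt+\xi V^\alpha dz_2,\qquad dz_1\,dz_2=\rho\,dt. \tag{1}$$

They integrated out the stock price, as in the mixing formula of Romano and Touzi [20], and simulated the remaining path integral. Their market fit selected the Hull–White case $\alpha=1$ [11] with strongly negative $\rho$. One set of simulations led them to propose that only three shapes occur near the money: a smile, an increasing curve and a decreasing curve. Another set, with $\alpha=1$ and $\lambda=0$, showed frowns. Neither observation was proved.

For $\rho=0$ the question is settled by Renault and Touzi [19]: the curve is a symmetric smile. Lucic [17] has recently treated the corresponding question for local volatility, again without correlation. For the correlated lognormal model there are short-maturity expansions [3, 8], results on extreme strikes [13, 15] and exact representations of the distribution [2, 12, 16]. These do not count the turning points at a fixed maturity, and we know of no earlier result that does so for this model. Glasserman and Pirjol [7] related the shape of the curve to the number of crossings between the model density and Black–Scholes densities; see also Keller-Ressel [14]. We use their principle, and most of our work goes into obtaining the crossing bound.

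In this paper we prove the three-shape rule for driftless lognormal volatility with any negative correlation, and disprove it for every positive drift. Section 2 states the results and reduces the path integral. Section 3 treats smiles and Section 4 treats frowns. The estimates are proved in the appendices.

## 2 Theoretical Formulation

### 2.1 The Process and the Results

Take $\alpha=1$ and $\lambda=0$ in (1), and let $S$ be the forward price with $S_0=1$. Then $S$ is a martingale exactly when $\rho\le0$ [13, 21], so we consider $\rho<0$.

Let $w(k)$ be the total implied variance at maturity $T$ and strike $e^k$. We say that there is a *frown* if

$$w(k_2)>\max\{w(k_1),w(k_3)\}\quad\text{for some }k_1<k_2<k_3.$$

Concavity on a monotone stretch does not count as a frown. It is already present in the short-maturity formula of [8].

The volatility $\sqrt V$ is driftless when $\mu=\xi^2/4$.

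**Theorem 1.** *Let $\mu=\xi^2/4$ and $-1<\rho<0$. For all $V_0,\xi,T>0$ there is a $k_*$ such that $w$ is strictly decreasing on $(-\infty,k_*]$ and strictly increasing on $[k_*,\infty)$.*

**Theorem 2.**

*(a) Let $\mu>\xi^2/4$. For every $T>0$ there is a $V_0>0$ such that a frown occurs for all $\rho>-1$ sufficiently close to $-1$.*

*(b) Let $\mu\ge(3+\sqrt5)\xi^2/8$. For every $\rho\in(-1,0)$ with $\rho^2>(\sqrt5-1)/2$, that is, $\rho<-0.786\ldots$, a frown occurs for some $V_0$ and $T$.*

From now on we multiply time by $\xi^2/4$ and put

$$\sigma=2\sqrt V/\xi,\qquad \gamma=2\mu/\xi^2-\tfrac12,\qquad c=-\rho,\qquad \bar c=\sqrt{1-c^2}.$$

With independent Brownian motions $Z,B$ and $A=\int_0^T\sigma_t^2dt$, the model becomes

$$d\sigma=\gamma\sigma\,dt+\sigma\,dZ,\qquad X:=\log S_T=-c\int_0^T\sigma\,dZ+\bar c\int_0^T\sigma\,dB-\frac A2. \tag{2}$$

### 2.2 Reduction of the Path Integral to One Variable

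Let $\gamma=0$. We use two known facts about $\Theta_t=(\sigma_0\sigma_t)^{-1}\int_0^t\sigma_u^2du$. They are the Matsumoto–Yor theorem and Yor's joint density formula for Brownian drift $-1/2$ [18, Section 6 and eq. (1.2)].

- The process $\Theta$ is a diffusion started at $0$, with generator $\frac12\Theta^2\partial_\Theta^2+(1+\Theta)\partial_\Theta$.
- Given $\Theta_T=1/r$, we have $\sigma_T=rA/\sigma_0$, and $A$ has the inverse Gaussian density $\sigma_0(2\pi A^3)^{-1/2}\exp[-(rA/\sigma_0-\sigma_0)^2/(2A)]$.

Given the volatility path, $X$ is normal with mean $c(\sigma_0-\sigma_T)-A/2$ and variance $\bar c^2A$. Given only $\Theta_T$, it is therefore normal inverse Gaussian.

Parametrize the strike by

$$k=\sigma_0\bar c\,(y+y_1),\qquad y_1=c/\bar c,\qquad y=\sinh\eta,\qquad D=\cosh\eta,$$

and put

$$\epsilon=\frac{\sigma_0}2,\quad s_0=\epsilon y_1,\quad q=e^\zeta=\frac1{\bar c\,\Theta_T},\quad s=s_0+q,\quad z=D\sqrt{s^2+\epsilon^2}.$$

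Let $f(k)$ be $e^{k/2}$ times the density of $X$. Integrating over $A$ by means of $\int_0^\infty A^{-2}e^{-a/A-bA}dA=2\sqrt{b/a}\,K_1(2\sqrt{ab})$ gives

$$f(k)=\frac1{\pi\bar c\sigma_0}\,\mathbb E\left[D^{-2}\,zK_1(z)\,e^{(\bar c-cy)s}\right]. \tag{3}$$

Thus a single random variable replaces the several path functionals of [1].

For $k\ne0$, the Cauchy–Schwarz inequality gives $\bar c-cy<D$. The integrand in (3) is then bounded in $s$, uniformly on a complex neighbourhood of $k$. Hence $f$ is real analytic on each side of $k=0$. Moreover, for $k\neq 0$, $f(k)$ is continuous under weak convergence of the law of $\zeta$.

### 2.3 The Mixing Law

Call a law of $\zeta$ *elementary* if it has density proportional to $e^{-2\bar cq-U(\zeta)}$ on a half-line $\zeta\le\zeta_+$, where

$$U(\zeta)=\zeta+\sum_{i=1}^N n_i\log(1+b_ie^{-\zeta}),\qquad n_i,b_i>0,\quad \sum_i n_i>1.$$

**Lemma 1.** *For every $T$, the law of $\zeta$ is a weak limit of elementary laws.*

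The proof is in Appendix A. Dots will denote derivatives in $\zeta$, and primes derivatives in $\eta$. Direct differentiation gives

$$|\dddot U|\le\ddot U. \tag{4}$$

For an elementary law, (3) reads

$$f=\text{const}\int_{-\infty}^{\zeta_+}e^{-L-U}d\zeta,\qquad L=2\log D-\log\big(zK_1(z)\big)+(\bar c+cy)s. \tag{5}$$

## 3 Smiles for Driftless Volatility

### 3.1 The Key Estimate

Put $P=-(\log f)'$, $G=(y+y_1)D$ and $F=P/G$. In the Black–Scholes model $F$ would be constant.

**Proposition.** *For every elementary law:*

1. *$F'>0$ for $y<-y_1$, and $P<0$ at $y=-y_1$.*
2. *On $-y_1<y\le0$, $F'>0$ wherever $F>0$.*
3. *On $y\ge0$, $F>0$, and $F''<0$ wherever $F'=0$.*

Appendices B to D contain the proof.

### 3.2 Proof of Theorem 1

Fix $w_0>0$. The Black–Scholes counterpart of $f$ is $f_0=\text{const}\cdot e^{-k^2/(2w_0)}$, and

$$(\log f-\log f_0)'=\kappa G-P,\qquad \kappa=\sigma_0^2\bar c^2/w_0>0.$$

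Consider first an elementary law. By part 1 of the Proposition, this derivative vanishes at most once on $y\le-y_1$. By parts 2 and 3, the set $\{y>-y_1:F>0\}$ is an interval on which $F$ has at most one critical point. So there are at most two further zeros. By Rolle's theorem, $f-f_0$ changes sign at most four times. This bound survives pointwise limits, so by Lemma 1 it holds for the true $f$ on $k\ne0$.

Let $\mathcal D(K)$ be the model put price at strike $K$ minus the Black–Scholes put price with total variance $w_0$. It has the sign of $w(\log K)-w_0$, and its second derivative in $K$ has the sign of $f-f_0$. Both laws have mean one, so $\mathcal D$ and its first derivative tend to zero at $0$ and at $\infty$. Each differentiation therefore adds at least one sign change. Hence **$w-w_0$ changes sign at most twice, for every $w_0$.**

Restricting (3) to a compact range of $s$ shows that $f(k)\ge C^{-1}e^{-C|k|}$. Far out-of-the-money prices thus exceed those of any given Black–Scholes model, and $w\to\infty$ at both ends. A frown would then give four sign changes at a suitable level $w_0$, so there is none.

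Finally, suppose $w=w_0$ on an interval. By analyticity $f=f_0$ on a half-line, which contradicts the same tail bound. So $w$ is continuous, tends to infinity at both ends, has no frown and is constant on no interval. This proves the theorem. ∎

## 4 Frowns for Positive Drift

### 4.1 Arbitrary Maturity

We prove Theorem 2(a). Let $\gamma>0$, and first take $\rho=-1$. With $\Gamma_t=e^{Z_t+(\gamma-1/2)t}$, equation (2) gives

$$X=\sigma_0Y-\frac{\sigma_0^2}2\int_0^T\Gamma_t^2dt,\qquad Y=1-\Gamma_T+\gamma\int_0^T\Gamma_t\,dt,\qquad \mathbb EY=0.$$

Since $\gamma\sigma-\sigma^2/2\le\gamma^2/2$, we have $X\le\sigma_0+\gamma^2T/2$.

In contrast, the right tail of $Y$ is heavier than any Gaussian tail. Let $\psi$ be the tent function of height one on $[0,T]$. By the Cameron–Martin formula, the event $\sup|Z-n\psi|\le1$ has probability at least $C^{-1}e^{-2n^2/T}$. On this event $Y\ge C^{-1}e^{n/2}-C$.

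Let $N$ be standard normal. Choose $v$ with $\mathbb EY^+<\mathbb E(\sqrt vN)^+$. Then choose $x_1>0$ with $\mathbb E(Y-x_1)^+>\mathbb E(\sqrt vN-x_1)^+$. For $w_0=\sigma_0^2v$, dominated convergence and put–call parity give

$$\sigma_0^{-1}\mathcal D(e^{\sigma_0x})\longrightarrow\mathbb E(Y-x)^+-\mathbb E(\sqrt vN-x)^+\qquad(\sigma_0\to0).$$

For small $\sigma_0$, therefore, $\mathcal D$ is negative at $k=0$ and positive at $k=\sigma_0x_1$. It is negative again at $k=1+\gamma^2T/2$, where the model call is worthless. Put prices are continuous in $\rho$ by (2), so the three strict inequalities persist for $\rho$ near $-1$. ∎

### 4.2 An Explicit Range of Correlations

We prove Theorem 2(b) by finding a frown in the moments. For $0<u<1$ define $M(u)=2\log\mathbb E[S_T^u]/(u^2-u)$.

*If $M$ has a frown, so does $w$.* This is the classical variation-diminishing argument. Static replication gives

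$$\mathbb E[S_T^u]-e^{w_0(u^2-u)/2}=(u^2-u)\int_0^\infty K^{u-2}\mathcal D(K)\,dK,$$

so the integral has the sign of $M(u)-w_0$. Suppose these signs are $-,+,-$ at $u_1<u_2<u_3$, while $w$ has no frown. Then $\{\mathcal D\le0\}$ is an interval. Since $K^{u_2-u_1}$ is a concave function of $K^{u_3-u_1}$, there are $C_1,C_3\ge0$ such that $C_1K^{u_1}-K^{u_2}+C_3K^{u_3}$ is nonpositive on that interval and nonnegative elsewhere. Its integral against $\mathcal D/K^2$ would be both nonnegative and negative, a contradiction.

*The moments at long maturity.* Put

$$Q=\sqrt{u-\bar c^2u^2},\quad x=\frac{cu}Q,\quad n=\gamma(x-1),\quad j=Q(1-x),\quad \Lambda=\frac{n^2}2+n\left(\gamma-\frac12\right).$$

Here $x$ increases from $0$ to $1$ with $u$, and $u=x^2/(c^2+\bar c^2x^2)$. By Itô's formula, $S_t^u\sigma_t^ne^{-j\sigma_t-\Lambda t}$ is a local martingale. The associated change of measure gives

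$$d\log\sigma=(b-Q\sigma)\,dt+d\hat Z,\qquad b=\gamma x-\tfrac12.$$

This process does not explode, so the local martingale is a martingale and

$$\mathbb E[S_T^u]=\sigma_0^ne^{-j\sigma_0+\Lambda T}\;\hat{\mathbb E}\big[\sigma_T^{|n|}e^{j\sigma_T}\big].$$

Fix $l$ and $x$ with $1/(2\gamma)\le l<x<1$, and take $\sigma_0=e^{-(\gamma l-1/2)T}\le1$. The last expectation stays between two positive constants as $T\to\infty$:

- The stationary law is gamma with shape $2b$ and rate $2Q>j$. Comparison with the stationary process conditioned to start above $1$ gives the upper bound.
- The variable $1/\sigma_T$ has the law of $\sigma_0^{-1}e^{-\hat Z_T-bT}+Q\int_0^Te^{-\hat Z_t-bt}dt$. This is tight because $x>l$, which gives the lower bound.

Consequently

$$\frac{M(u)}T\longrightarrow\frac{\gamma^2}{c^2}\Psi(x),\qquad \Psi(x)=\frac{x+1-2l}{x+1}\left(\frac{c^2}x+\bar c^2x\right)^2.$$

*Choice of $l$.* The derivative of $\Psi$ has the sign of

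$$R(l,x)=x^2\big[(x+1)^2-l(x+2)\big]-y_1^2\big[(x+1)^2-l(3x+2)\big].$$

Now $R(l,l)=l^2-y_1^2(1-2l^2)$ vanishes at $l_0=c/\sqrt{1+c^2}$ and is positive for $l>l_0$. Also

$$\partial_xR(l_0,l_0)=\frac{2l_0\,[1-l_0^2(1+l_0)^2]}{1-2l_0^2}.$$

The hypotheses of (b) say that $l_0>(\sqrt5-1)/2\ge1/(2\gamma)$. So this derivative is negative, and $R(l_0,x_1)<0$ for some $x_1\in(l_0,1)$. For $l$ slightly above $l_0$ we get $R(l,l)>0>R(l,x_1)$. Thus $\Psi$ has a frown in $(l,1)$, and so does $M$ for large $T$. ∎

## 5 Conclusion

With driftless lognormal volatility and negative correlation, every window of strikes shows a smile, an increasing curve or a decreasing curve, as proposed in [1]. An interior maximum in market data therefore rejects this model at any maturity. The rule fails for the Merton–Garman family as a whole, and it already fails for each $\mu>\xi^2/4$.

Two questions remain open. We have not treated $\mu<\xi^2/4$, which includes the value $\mu=0$ used in much of [1], because the reduction (3) is not available there. We also do not know whether the correlation bound in Theorem 2(b) is optimal.

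## Appendix

## A The Law of the Mixing Variable

A *generalized gamma convolution* is a weak limit of finite sums of independent gamma variables. This class contains the positive constants and the lognormal laws. It is closed under weak limits and under exponential tilting by $e^{-hx}$, $h>0$ [4], and also under independent products [5].

Let $\mathcal T$ consist of the positive multiples of the Laplace transforms of these laws. By the properties just listed, $\mathcal T$ is preserved by the map $g\mapsto\mathbb E\,g((\cdot+h)\Xi)$ for $h>0$ and lognormal $\Xi$.

Started at $x$, the diffusion $\Theta$ can be realized as

$$\Theta_T^x=\mathcal E_T\left(x+\int_0^T\mathcal E_t^{-1}dt\right),\qquad \mathcal E_t=e^{W_t+t/2},$$

with $W$ a Brownian motion. Replacing the integral by a Riemann sum amounts to iterating the above map. Hence $g_b(x)=\mathbb E\exp(-b\Theta_T^x)$ belongs to $\mathcal T$ for each $b>0$.

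The diffusion is symmetric with respect to its speed measure $e^{-2/x}dx$. So if $\Theta_0$ has density proportional to $e^{-2/x-bx}$, then $\Theta_T$ has density proportional to $e^{-2/x}g_b(x)$. As $b\to\infty$ we have $\Theta_0\to0$ in probability, and these laws converge to the law required.

Finally, $g_b/g_b(0)$ is a pointwise limit of finite products $\prod_i(1+b_ix)^{-n_i}$. The corresponding unnormalized densities of $\log\Theta$ are log-concave and have a positive integrable limit. They therefore eventually have uniform exponential tails, and converge in $L^1$. Changing variables to $\zeta$ and truncating at a large $\zeta_+$ proves Lemma 1. ∎

## B Preliminaries for the Proposition

### B.1 Bessel Functions

Define

$$H=zK_0/K_1,\quad h=2+H,\quad H_1=z\partial_zH,\quad \Delta_1=H_1-H,\quad \Delta_2=z\partial_z\Delta_1.$$

The Bessel recurrences give $H=-z\partial_z\log(zK_1)$ and

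$$H_1=hH-z^2. \tag{6}$$

Theorem 2.1 of [9], at order one, states that

$$\frac{K_0(z)}{K_1(z)}=1-\int_0^\infty\frac{dx}{x(x+z)\,[K_1(x)^2+\pi^2I_1(x)^2]}.$$

Write $p=z/(z+x)$, and let $\langle\cdot\rangle$ denote integration against $dx/(x[K_1^2+\pi^2I_1^2])$. The limits $z\to\infty$ and $z\to0$ give $\langle1\rangle=\frac12$ and $\langle p/(1-p)\rangle=z$. Hence

$$H=z-\langle p\rangle=\Big\langle\frac{p^2}{1-p}\Big\rangle,\qquad \Delta_1=\langle p^2\rangle,\qquad \Delta_2=2\langle p^2(1-p)\rangle.$$

For $0\le\theta\le1$ we read off

$$\begin{gathered}0<H\le H_1\le z\le H+\tfrac12,\qquad \Delta_1\le\min(H,z/4),\qquad 0\le\Delta_2\le H_1,\\ \Delta_1+\Delta_2\le\tfrac12,\qquad \theta(z-H-\theta\Delta_1)=\langle\theta p(1-\theta p)\rangle\le\tfrac18.\end{gathered} \tag{7}$$

### B.2 Derivatives of the Action

Put

$$\tau=\tanh\eta,\quad m=\frac D{y+y_1},\quad a=\frac s{\sqrt{s^2+\epsilon^2}},\quad \theta=\frac{a^2q}s,\quad \bar\theta=1-\theta,\quad \delta=\frac{(1-a^2)q}s.$$

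These satisfy

$$c\le a<1,\qquad sD=az,\qquad aqD=\theta z,\qquad 0\le\bar\theta-\delta=s_0/s\le c/a.$$

The rules of differentiation are $z'=\tau z$, $\dot z=\theta z$, $\dot\theta=\theta(\bar\theta+\delta)$ and $\dot\delta=\delta(1-3\theta-\delta)$. With $\phi=L'$ they give

$$\begin{aligned}
\phi&=\tau h+csD,\\
L''-\tau\phi&=h/D^2-\tau^2(2-\Delta_1),\\
\phi-L'''&=\tau(3-2\tau^2)(2-\Delta_1)-\tau^3\Delta_2,\\
\dot\phi&=\tau\theta H_1+cqD,\\
\ddot\phi&=\tau\theta[(1+\delta)H_1+\theta\Delta_2]+cqD,\\
\dot L''&=\theta(H_1+\tau^2\Delta_2)+cqy,\\
\dot L&=\theta H+q(\bar c+cy),\\
\ddot L&=\theta[(1+\delta)H+\theta\Delta_1]+q(\bar c+cy),\\
\dddot L&=\theta[(1+3\delta\bar\theta)H+\theta(1+2\bar\theta+3\delta)\Delta_1+\theta^2\Delta_2]+q(\bar c+cy).
\end{aligned} \tag{8}$$

Fix $\eta$. Let $E$ denote expectation under the density $\Pi\propto e^{-\Phi}$ on $\zeta\le\zeta_+$, where $\Phi=L+U$. Differentiating (5) gives

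$$P=E\phi,\quad P'=EL''-\operatorname{Var}\phi,\quad P''=EL'''-3\operatorname{Cov}(\phi,L'')+E(\phi-P)^3. \tag{9}$$

We also have $GF'=P'-(\tau+m)P$.

### B.3 A Comparison Lemma

We use the one-dimensional form of the Helffer–Sjöstrand covariance representation [10]. For a smooth function $g$ of $q\in[0,e^{\zeta_+}]$, define $\omega_g$ by

$$\omega_g\Pi=\int_{-\infty}^\zeta(Eg-g)\,\Pi.$$

Then $\operatorname{Cov}(g,g_1)=E[\omega_g\dot g_1]$. The function $\omega_g$ is linear in $g$, and it is nonnegative when $g$ is nondecreasing.

The density $\Pi$ is a positive power of $q$ times a smooth positive function. Hence $\omega_g$ is smooth on $[0,e^{\zeta_+}]$. It vanishes at the right endpoint, so the integrations by parts below have no boundary terms. We write $\omega=\omega_\phi$.

**Lemma 2.** *If $\bar\omega>0$ and $\dot\Phi+(Eg-g-\dot{\bar\omega})/\bar\omega$ is nondecreasing, then $\omega_g\le\bar\omega$.*

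*Proof.* The derivative of $(\omega_g-\bar\omega)\Pi$ is $\bar\omega\Pi$ times the given function, so its sign can change only from negative to positive. The upper limits of $(\omega_g-\bar\omega)\Pi$ at both ends are nonpositive. ∎

## C The Region $y\le0$

In this appendix $x=-\tau\ge0$.

### C.1 Strikes Below the Forward

Since $sD<h$, we have $\phi<(c-x)h$. In particular $P<0$ at $y=-y_1$, where $x=c$.

For $y<-y_1$ we have $x-c\ge(|y|-y_1)/D^3$, so $-m\phi<-h/D^2$. Then (8) and (9) give $GF'<0$. Since $G<0$, part 1 of the Proposition follows.

For the rest of this appendix let $-y_1<y\le0$, so that $x<c$ and $v:=\bar cD<1$. We have $m=v/(c-xv)$ and $D^2(c^2-x^2)=c^2-x^2v^2=1-v^2$. Therefore

$$\frac1{D^2(c-x)}=m+x+\frac c{1+v}. \tag{10}$$

### C.2 The Case $cD\le1$

Here $e_0:=\bar c/D-cx\ge0$. Put $b=aH/z\in(0,1)$. By (7) and (8),

$$0<\dot\phi\le qD(c-xb),\qquad \ddot L\ge qD(b+e_0),\qquad qD\le sD=bz^2/H.$$

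The Brascamp–Lieb inequality $\operatorname{Var}\phi\le E[\dot\phi^2/\ddot\Phi]$ [6] then gives

$$\operatorname{Var}\phi\le E\left[\frac{z^2}H\,\frac{(c-xb)^2}{1+e_0}\right].$$

We claim that

$$\frac{(c-xb)^2}{1+e_0}+mcb\le D^{-2}+mx.$$

The left side is convex in $b$, so it suffices to check the endpoints. At $b=0$ use $cD\le1$. At $b=1$ use (10) and the identity $(c-x)/(1+e_0)=(c-xv)/(1+v)$.

By (6), $h-z^2/H=H_1/H\ge1$. Hence

$$GF'\ge E\big[(D^{-2}+mx)(h-z^2/H)\big]-2x^2\ge D^{-2}+mx-2x^2.$$

This is positive, because $1/D\ge c>x$ and $m\ge1/y_1\ge|y|\ge x$.

### C.3 The Case $cD>1$

Now $\bar c^2<D^{-2}<c^2$. The function $\Phi$ need not be convex, and we use the hypothesis $P>0$ instead.

Put $\Omega_1=h/(qD)$ and $\Omega_2=s/q$. From (6) and (8),

$$\begin{aligned}
\Omega_1(\dot L-1)-\dot\Omega_1&=c\phi+\bar c^2sD+\bar ch/D,\\
\Omega_2(\dot L-1)-\dot\Omega_2&=-x\phi+h/D^2+\bar cs-3-(1-a^2)H.
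\end{aligned}$$

The function

$$\Omega=\Omega_1-\bar c^2\Omega_2=\frac sq\left(\frac h{az}-\bar c^2\right)$$

is positive and decreasing, since $H_1\le z<h$. For $g=\phi$ and $\bar\omega=\Omega/(c+\bar c^2x)$, the function in Lemma 2 equals

$$\dot U+1+(\bar c-\bar c^2/D)\,q+\mathcal N/\Omega,$$

where

$$\mathcal N=\bar c^2\big[(1-\bar c^2/D^2)sD+3+(1-a^2)H\big]+(c+\bar c^2x)P>0.$$

We have $\partial_s[(1-a^2)H]=-(1-a^2)aD(2H-H_1)/z\ge-\bar c^2D$. Since $\bar c^2<\frac12$, $\mathcal N$ is increasing. Lemma 2 therefore gives

$$\omega\le(\Omega_1-\bar c^2\Omega_2)/c. \tag{11}$$

Next let $g=x(2-H_1/h)$. It satisfies $g\ge x$, and it is decreasing because $(H_1+\Delta_2)h\ge H_1^2$. Equation (6) and its derivative give

$$L''-\tau\phi-g\phi=h-cgsD,\qquad \Omega_1(\dot\phi-\dot g)=ch-gsD.$$

We also have $\Omega_2\dot\phi\ge(c-x)sD\ge\phi$. Insert (11) into

$$\operatorname{Var}\phi=\operatorname{Cov}(\phi,g)+E[\omega(\dot\phi-\dot g)].$$

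This yields

$$P'-\tau P\ge E\left[g\left(P+\frac{\bar c^2sD}c\right)\right]+\frac{\bar c^2P}c\ge P\left(x+\frac{\bar c^2}{c-x}\right).$$

Using (10) and $\bar c^2=D^{-2}-(c^2-x^2)$, we obtain

$$GF'\ge P\left(x-\frac{cv}{1+v}\right).$$

Finally, $x^2/D^2=D^{-2}(1-D^{-2})\ge c^2\bar c^2$, so $x\ge cv$ and $F'>0$. This proves part 2.

## D The Region $y\ge0$

Here $\phi$, $\dot\phi$ and $\ddot\Phi$ are positive, so $F>0$ and $\omega\ge0$. Put

$$\chi=\frac y{y+y_1},\qquad b_0=\frac c{c+\bar c},\qquad \nu=\frac{11}{12}(1-\tau).$$

Since $G''=(1+3\chi)G$, part 3 follows once we prove

$$(1+3\chi)P-P''+\nu\,[P'-(\tau+m)P]>0. \tag{12}$$

Indeed, where $F'=0$ the bracket vanishes and the remaining terms equal $-GF''$.

### D.1 A Bound on $\omega$

By (7) and (8),

$$\dot\phi-\tau\ddot L\le\tau\theta(\bar\theta-\delta)\Delta_1+(1-\tau^2)cqD\le(1-\tau^2+\tau/4)\,cqD.$$

Therefore $\omega\le\tau\omega_{\dot L}+(1-\tau^2+\tau/4)\,\omega_{cqD}$. Lemma 2 with $\bar\omega=1$ gives $\omega_{\dot L}\le1$.

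For $g=cqD$, regard $L$ as a function of $s$ and take

$$\bar\omega=cD\int_0^\infty e^{L(s)-L(s+u)}du.$$

By (7), $-\log(zK_1(z))$ is convex and increasing, and it vanishes at $0$. Hence $L$ is convex in $s$, and $\bar\omega$ is nonincreasing. The function in Lemma 2 is $\dot U+Eg/\bar\omega$, so $\omega_{cqD}\le\bar\omega$.

The same convexity, together with $\partial_sz\ge cD$, gives

$$\bar\omega\le\int_0^\infty uK_1(u)\,e^{-u(\tau+1/(y_1D))}du\le\frac{\pi/2}{1+\tau+1/(y_1D)}.$$

The last step follows by rescaling $u$, since $ue^uK_1(u)$ is increasing and $\int_0^\infty uK_1(u)\,du=\pi/2$. As $1+\pi/8<\pi/2$, we conclude that

$$\frac{2\omega}\pi\le\tau+\frac{1-\tau^2}{1+\tau+1/(y_1D)}\le\tau+\min\left(1-\tau,\frac{b_0}D\right).$$

Since $\chi b_0/D\le\chi y_1/D\le\tau$, it follows that

$$2\omega/\pi\le\min\{1,\ 2\tau+(1-\chi)b_0\}. \tag{13}$$

### D.2 The Third Cumulant

Differentiating $\dot\omega=\omega\dot\Phi+P-\phi$ gives

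$$\dot\phi=-\ddot\omega+\dot\Phi\dot\omega+\ddot\Phi\omega. \tag{14}$$

Hence $\psi=\dot\omega-2\omega$ satisfies

$$-\ddot\psi+\dot\Phi\dot\psi+2\ddot\Phi\psi=\ddot\phi-2\dot\phi-(\dddot\Phi+2\ddot\Phi)\omega.$$

The right side is nonpositive, by (4), (8), $\delta\le\bar\theta$ and $\Delta_2\le H_1$. So $\psi$ has no positive interior maximum. Its limits at both ends are nonpositive, and therefore $\dot\omega\le2\omega$.

Applying the covariance representation twice gives

$$E(\phi-P)^3=2E[\omega^2\ddot\phi+\omega\dot\omega\dot\phi].$$

Integrating (14) and its derivative by parts gives

$$\begin{aligned}
E[2\omega\dot\omega\dot\phi-\omega^2\ddot\phi]&=E[2\dot\omega^3-\omega^3\dddot\Phi],\\
E[\omega^2\dot\phi]&=E[2\omega\dot\omega^2+\omega^3\ddot\Phi].
\end{aligned}$$

Combining these three identities,

$$E(\phi-P)^3=E\big[\omega^2(3\ddot\phi+2\dot\phi)-\omega^3(\dddot\Phi+2\ddot\Phi)+2\dot\omega^2(\dot\omega-2\omega)\big].$$

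The last term is nonpositive, and so is the contribution of $U$, by (4). By (9), the left side of (12) is therefore at least $E[\mathcal I_0+\mathcal I_1]$, where

$$\begin{aligned}
\mathcal I_0&=\phi-L'''+\nu(L''-\tau\phi)+(3\tau-\nu)m\phi,\\
\mathcal I_1&=\omega(3\dot L''-\nu\dot\phi)-\omega^2(3\ddot\phi+2\dot\phi)+\omega^3(\dddot L+2\ddot L).
\end{aligned}$$

We show that $\mathcal I_0+\mathcal I_1>0$ pointwise.

### D.3 The Term $\mathcal I_0$

By (7) and (8), $\phi-L'''\ge\frac32\tau(3-2\tau^2)$. Since $m\phi=\chi h+(1-\chi)\bar cDaz$, the other terms of $\mathcal I_0$ equal

$$-\nu\tau^2(2-\Delta_1)+\chi h(3\tau-\nu\tau^2)+(1-\chi)\big[\nu h/D^2-(\nu-3\tau)\bar cDaz\big].$$

The middle term is nonnegative. In the last term use

$$(\nu-3\tau)D\le\nu(1-3\tau)D\le\nu/D^2,\qquad h-\bar cz\ge2-\bar c/2\ge2b_0.$$

This gives

$$\mathcal I_0\ge\tfrac32\tau(3-2\tau^2)-4\nu\tau^2+2\nu(1-\chi)b_0. \tag{15}$$

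### D.4 The Term $\mathcal I_1$

Insert (8), and discard the nonnegative terms $3\bar cq\omega^3$ and $\theta\omega\Delta_2(3\tau^2-3\tau\theta\omega+\theta^2\omega^2)$. This leaves

$$\mathcal I_1\ge\theta\omega\left\{J(\tau)-\nu\tau H_1+\frac ca\,z\,[3\tau(1+\omega^2)-5\omega-\nu]\right\},$$

where

$$J(\tau)=[3-\tau(5+3\delta)\omega]H_1+\big[(3+2\delta+3\delta\bar\theta)H+\theta(3+2\bar\theta+3\delta)\Delta_1\big]\omega^2.$$

With all other quantities held fixed, $J(\tau)=(1-\tau)J(0)+\tau J(1)$.

*The value $J(0)$.* Put $\tilde H=H+\theta\Delta_1$. Then $J(0)\ge3\tilde H(1+\omega^2)$.

*The value $J(1)$.* Write $H_1=H+\Delta_1$. The coefficient of $H$ is nonnegative, because $\bar\theta\ge\delta$ and $(5+3\delta)^2\le12(3+2\delta+3\delta^2)$. We may therefore replace $H$ by the smaller $\Delta_1$, which gives

$$J(1)\ge\Delta_1\big[6-(10+6\delta)\omega+(3+5\delta+3\theta)\omega^2\big]\ge\Delta_1\big[3\theta\omega^2-\tfrac94\omega\big].$$

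The second inequality is affine in $\delta$. It holds at $\delta=0$ and $\delta=1$ because $(31/4)^2<72$ and $(55/4)^2<192$. Minimizing over $\theta\omega$ and using $\Delta_1\le\frac12$ gives $\theta J(1)\ge-27/128$. By (13),

$$\theta\omega J(1)\ge-27\pi/256>-\tfrac13.$$

*The remaining terms.* We must bound

$$3(1-\tau)\tilde H(1+\omega^2)-\nu\tau H_1+\frac ca\,z\,[3\tau(1+\omega^2)-5\omega-\nu].$$

This is affine in $c/a\in[0,1]$. At $c/a=0$ it is nonnegative, since $H_1\le2\tilde H$. At $c/a=1$ use $H_1\le z$, $\nu(1+\tau)\le\frac{11}{12}$ and $3(1+\omega^2)\ge5\omega+\frac{11}{12}$. In both cases the expression is at least

$$-(1-\tau)(z-\tilde H)\left(5\omega+\tfrac{11}{12}\right).$$

Now $\theta(z-\tilde H)\le\frac18$ by (7), and $\frac\pi{16}\left(\frac{5\pi}2+\frac{11}{12}\right)<\frac74$. Together with (13), these bounds give

$$\mathcal I_1\ge-\tfrac13\tau-\tfrac74(1-\tau)\,[2\tau+(1-\chi)b_0]. \tag{16}$$

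Adding (15) and (16), we find

$$\mathcal I_0+\mathcal I_1\ge\frac\tau6\,(4-\tau+4\tau^2)+\frac1{12}(1-\tau)(1-\chi)b_0>0.$$

This proves (12) and completes the proof of the Proposition. ∎
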